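\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ubt}{M_{\rm ubt}}

\title{Explicit simple 4-polytopes with monotone Hamilton paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klee's \emph{Monotone Upper Bound Problem} asks whether a monotone
edge path on a $d$-polytope with $n$ facets can have as many vertices
as the Upper Bound Theorem allows for the whole polytope. Pfeifle
proved in 2004 that it can if $d=4$, by an inductive geometric
construction.

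We give a short direct proof. For each $n\ge5$ we write down $n$
inequalities in $\R^4$ that define a simple polar-to-neighborly
polytope on which the last coordinate increases along a Hamilton path.
The verification comes down to Lagrange interpolation and the signs of
quadratic polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The simplex algorithm follows a \emph{monotone path}: an edge path of a
polytope along which a linear function strictly increases. Let $M(d,n)$
be the largest number of vertices of such a path on a $d$-polytope with
$n$ facets. The problem of determining $M(d,n)$ goes back to
Klee~\cite{Klee}.

A path has no more vertices than the polytope that carries it, so
$M(d,n)$ is at most the number $\ubt(d,n)$ of vertices of the polar of
a cyclic $d$-polytope with $n$ vertices. This is McMullen's
\emph{Upper Bound Theorem}~\cite{McMullen}, which for $d=4$ reads:
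\begin{equation}\label{eq:ubt}
  \text{a $4$-polytope with $n$ facets has at most }
  \ubt(4,n)=\tfrac12\,n(n-3)\text{ vertices.}
\end{equation}
The equality $M(d,n)=\ubt(d,n)$ holds for $d\le3$, and also for
$n\le d+2$ by work of G\"artner et al.~\cite{GSTVW}. Pfeifle and
Ziegler~\cite{PZ} showed that it fails for $(d,n)=(6,9)$. Dimension four
was settled by Pfeifle, and our purpose is to give a simpler proof of
his theorem.

\begin{maintheorem}[Pfeifle \cite{Pfeifle}]
For every $n\ge5$ there are a simple polar-to-neighborly $4$-polytope
with $n$ facets and a linear function that strictly increases along a
Hamilton path of its graph. Consequently,
\[
   M(4,n)\ =\ \ubt(4,n)\ =\ \tfrac12\,n(n-3).
\]
\end{maintheorem}

The proof in~\cite{Pfeifle} is the only earlier one that we know. It
obtains a combinatorial type from Barnette's facet
splitting~\cite{Barnette} and realizes it one facet at a time. Each step
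repositions the polytope by shears, tilts a cutting hyperplane, and
restores monotonicity by a projective transformation; ten geometric
conditions keep track of the process. We use the same combinatorial type
and the same Hamilton path, and both are due to Pfeifle. What is new is
the realization. All facets are given at once by a formula, so there is
no induction and no change of coordinates. The only outside result we
need is~\eqref{eq:ubt}.

Two older ideas enter the formula. Reading off faces from polynomials
with prescribed roots is familiar from Gale's treatment of cyclic
polytopes~\cite{Gale}. Rapidly growing heights are the
\emph{lexicographic liftings} of \cite[Section~4.3]{DRS}, which
Padrol~\cite{Padrol} and Gonska and Padrol~\cite{GP} apply twice to a
polygon to produce neighborly $4$-polytopes. Here the heights depend
linearly on a parameter, and this parameter is the objective function.

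Section~\ref{sec:results} defines the polytope and states what we prove
about it. We find its vertices in Section~\ref{sec:vertices}, join them
to a path in Section~\ref{sec:path}, and show in
Section~\ref{sec:monotone} that this path is monotone.

\section{Main results}\label{sec:results}

Fix $n\ge5$, write $[k]=\{1,\dots,k\}$, and define the \emph{nodes}
$s_k=(-1)^kk$ for $k\in[n-1]$. We identify $\R^4$ with the space of
pairs $(g,t)$, where $g$ is a real polynomial of degree at most~$2$ and
$t\in\R$. The objective function is $t$, which we call \emph{time}.

\begin{definition}\label{def:P}
For parameters $L,R>1$, put
\begin{align*}
  \sigma_k(g,t)&=g(s_k)-L^k(t-k)\qquad\text{for }k\in[n-1],\\
  \sigma_n&=R-L(\sigma_{n-3}+\sigma_{n-1})-(\sigma_1+\dots+\sigma_{n-1}),
\end{align*}
and let $P=\{x\in\R^4:\sigma_k(x)\ge0\text{ for all }k\in[n]\}$.
The \emph{label} of a point $x\in P$ is the set $\{k:\sigma_k(x)=0\}$.
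\end{definition}

Throughout, $L$ is large in terms of $n$, and $R$ is large in terms of
$n$ and $L$. Convention~\ref{conv} makes this precise, and
Remark~\ref{rem:explicit} gives explicit values.

The nodes zigzag outwards:
\begin{equation}\label{eq:zigzag}
  \text{$s_k$ lies strictly between $s_{j-1}$ and $s_j$ if and only if $k<j-1$.}
\end{equation}
For $3\le j\le n-1$, list the elements of $[j-1]$ in the order in which
their nodes are met when we walk from $s_{j-1}$ to $s_j$:
\begin{equation}\label{eq:list}
  (i_1,i_2,\dots,i_{j-1})\ =\ (j-1,\ j-3,\ \dots,\ j-4,\ j-2).
\end{equation}
For $j=3,4,5$ these lists are $(2,1)$, $(3,1,2)$ and $(4,2,1,3)$. We
suppress their dependence on~$j$ from the notation.

\begin{theorem}\label{thm:vertices}
$P$ is a simple polar-to-neighborly $4$-polytope with $n$ facets. Its
vertices, identified with their labels, are
\begin{align*}
  u_j&=\{j-1,\,j,\,j+1,\,n\} &&\text{for } 2\le j\le n-2,\\
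  v_{j,r}&=\{i_r,\,i_{r+1},\,j,\,j+1\}
     &&\text{for } 3\le j\le n-1\text{ and }1\le r\le j-2.
\end{align*}
\end{theorem}

We call $(u_{n-2},u_{n-3},\dots,u_2)$ the \emph{initial stage}, and
$(v_{j,1},\dots,v_{j,j-2})$ \emph{stage}~$j$.

\begin{proposition}\label{prop:path}
The initial stage, followed by the stages $3,4,\dots,n-1$, is a Hamilton
path $\pi$ in the graph of~$P$.
\end{proposition}

For example, if $n=7$, then $\pi$ is
\[
 4567,\,3457,\,2347,\,1237\mid 1234\mid 1345,\,1245\mid
 2456,\,1256,\,1356\mid 3567,\,1367,\,1267,\,2467.
\]

\begin{theorem}\label{thm:monotone}
The function $t$ strictly increases along~$\pi$.
\end{theorem}

These three statements and~\eqref{eq:ubt} together give the Main
Theorem.

\begin{remark}
The following picture explains the definition, although the proofs do
not use it. Lift the vertices $(s_k,s_k^2)$ of a convex polygon to the
heights $L^k(t-k)$. The upper hull induces a triangulation of the
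polygon, which changes by flips as $t$ grows. Initially it consists of
the triangles $\{j-1,j,j+1\}$. Near time $j+1\le n-1$, vertex $j+1$
overtakes vertex $j$, and a fan of triangles at $j$ flips into a fan at
$j+1$. These flips are the vertices of stage~$j$. The inequality
$\sigma_n\ge0$ closes off both ends of the time axis, and the triangles
of the first and the last triangulation supply the remaining vertices.
\end{remark}

\section{Constructing the vertices of $P$}\label{sec:vertices}

\subsection{Lines and the choice of parameters}

Let $T\subset[n-1]$ have three elements. For each $t$ there is exactly
one polynomial $g_{T,t}$ of degree at most $2$ that takes the value
$L^h(t-h)$ at $s_h$ for all $h\in T$. Thus the equations $\sigma_h=0$,
$h\in T$, define a line, parametrized by time. The restriction of
$\sigma_k$ to this line is the affine function
\[
   \sigma_k^T(t)=\sigma_k(g_{T,t},t).
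\]
For distinct $a,b\in[n-1]$, put $q_{ab}(s)=(s-s_a)(s-s_b)$. This
polynomial is negative between $s_a$ and $s_b$, and positive outside.

\begin{lemma}\label{lem:lines}
If $L$ is large enough, then the following holds for all triples
$T=\{a,b,c\}\subset[n-1]$ with $a,b<c$ and all $k\in[n-1]\setminus T$.
\begin{enumerate}
\item[(a)] If $k>c$, then $\sigma_k^T$ has negative slope, and its zero
  lies in $(k-\frac12,k+\frac12)$.
\item[(b)] If $k<c$, then the slope of $\sigma_k^T$ has the sign of
  $q_{ab}(s_k)/q_{ab}(s_c)\ne0$, and its zero lies in
  $(c-\frac12,c+\frac12)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lagrange interpolation,
\begin{equation}\label{eq:lagrange}
   \sigma_k^T(t)=\sum_{h\in T}\lambda_hL^h(t-h)\ -\ L^k(t-k),
\end{equation}
where the $\lambda_h$ do not depend on $L$ or $t$, and
$\lambda_c=q_{ab}(s_k)/q_{ab}(s_c)$. As $L\to\infty$, the affine
function $L^{-k}\sigma_k^T$ tends to $k-t$ in case~(a), and
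$L^{-c}\sigma_k^T$ tends to $\lambda_c(t-c)$ in case~(b). There are only
finitely many pairs $(T,k)$.
\end{proof}

Adding a polynomial $q$ to $g$ changes $\sigma_k(g,t)$ by an amount
$\varphi_k(q)$ that is linear in~$q$. Explicitly, $\varphi_k(q)=q(s_k)$
for $k<n$, and
\[
  \varphi_n(q)=-L\big(q(s_{n-3})+q(s_{n-1})\big)-\sum_{k<n}q(s_k).
\]

\begin{convention}\label{conv}
Fix $L$ so large that Lemma~\ref{lem:lines} holds and that, for all
$a\ne b$,
\begin{equation}\label{eq:L}
  \varphi_n(q_{ab})\text{ and }q_{ab}(s_{n-3})+q_{ab}(s_{n-1})
  \text{ have opposite signs if the latter is nonzero.}
\end{equation}
Then fix $R$ so large that
\begin{equation}\label{eq:R}
  \sigma_n^T(t)>0\qquad\text{for all triples $T\subset[n-1]$ and all }0\le t\le n.
\end{equation}
\end{convention}

\subsection{Two families of vertices}

We find each vertex on the line given by its three smallest indices, so
we put
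\[
   T_j=\{j-1,j,j+1\}\qquad\text{and}\qquad T_{j,r}=\{i_r,i_{r+1},j\},
\]
with $j$ and $r$ in the ranges of Theorem~\ref{thm:vertices}.

\begin{lemma}\label{lem:families}
\leavevmode
\begin{enumerate}
\item[(a)] On the line of $T_j$, we have $\sigma_k>0$ whenever
  $k\in[n-1]\setminus T_j$ and $t\le0$. The function $\sigma_n$ has
  positive slope there, and it vanishes at a point of $P$ with
  label~$u_j$ and time $t(u_j)<0$.
\item[(b)] On the line of $T_{j,r}$, we have $\sigma_k>0$ whenever
  $k\in[j]\setminus T_{j,r}$ and $t\ge j+\frac12$. The function
  $\sigma_{j+1}$ has negative slope there, and it vanishes at a point of
  $P$ with label~$v_{j,r}$ and time $t(v_{j,r})>j+\frac12$. If
  $j\le n-2$, then also $t(v_{j,r})<j+\frac32$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:zigzag}, $q_{j-1,j}$ is positive at $s_{j+1}$ and
negative at $s_k$ for $k<j-1$. So by Lemma~\ref{lem:lines}, every
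$\sigma_k$ with $k\in[n-1]\setminus T_j$ has negative slope and vanishes
at a positive time. Since $n\ge5$, there is at least one such $k$, and
hence $\sigma_n$ has positive slope. By~\eqref{eq:R} it vanishes at a
negative time, when all these $\sigma_k$ are positive.

(b) None of $s_1,\dots,s_j$ lies strictly between $s_{i_r}$ and
$s_{i_{r+1}}$. So by Lemma~\ref{lem:lines}(b), every $\sigma_k$ with
$k\in[j]\setminus T_{j,r}$ has positive slope and is positive for
$t\ge j+\frac12$.

If $j\le n-2$, then by Lemma~\ref{lem:lines}(a), $\sigma_{j+1}$ has
negative slope and vanishes at a time in $(j+\frac12,j+\frac32)$. At
that time $\sigma_{j+2},\dots,\sigma_{n-1}$ are still positive by the
same lemma, and $\sigma_n$ is positive by~\eqref{eq:R}.

If $j=n-1$, then all $\sigma_k$ with $k\in[n-1]\setminus T_{j,r}$ have
positive slope. Hence $\sigma_{j+1}=\sigma_n$ has negative slope, and
by~\eqref{eq:R} it vanishes after time $n>j+\frac12$.
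\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
The map $(\sigma_1,\dots,\sigma_4):\R^4\to\R^4$ is an affine bijection,
because $\sigma_4$ is not constant on the line
$\sigma_1=\sigma_2=\sigma_3=0$. It sends $P$ into $[0,R]^4$, so $P$ is
bounded.

At each point found in Lemma~\ref{lem:families}, exactly four
inequalities are tight. Their normals are linearly independent, since
three of them define a line on which the fourth is not constant. Near
such a point, $P$ is therefore an affine image of an orthant. Thus $P$
is $4$-dimensional, the point is a simple vertex, and its four
inequalities define four facets, any two of which meet in a $2$-face.

Any two indices occur together in some label. Indeed, for
$4\le k\le n$ the labels in stage $k-1$ all contain $k$ and together
cover $[k]$, while $v_{3,1}$ contains $[3]$. So $P$ has exactly $n$
facets, and any two of them meet in a $2$-face; that is, $P$ is
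polar-to-neighborly.

Finally, the $u_j$ have distinct labels and negative times, and the
$v_{j,r}$ have distinct labels and positive times. We have thus found
\[
   (n-3)+\sum_{j=3}^{n-1}(j-2)\ =\ \tfrac12\,n(n-3)
\]
simple vertices, and by~\eqref{eq:ubt} there are no other vertices.
\end{proof}

\section{The Hamilton path $\pi$}\label{sec:path}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
The sequence $\pi$ lists every vertex once. Since $P$ is simple, it
suffices to see that consecutive labels share three indices. Within a
stage, $u_{j+1}$ and $u_j$ share $\{j,j+1,n\}$, while $v_{j,r}$ and
$v_{j,r+1}$ share $\{i_{r+1},j,j+1\}$. Between stages, $u_2$ and
$v_{3,1}$ share $\{1,2,3\}$. Moreover, the list~\eqref{eq:list} for $j$
ends with $j-2$, and the list for $j+1$ begins with $j,\,j-2$. So
$v_{j,j-2}$ and $v_{j+1,1}$ share $\{j-2,j,j+1\}$.
\end{proof}

\section{Monotonicity of the Hamilton path}\label{sec:monotone}

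The time bounds in Lemma~\ref{lem:families} already put the stages in
the right order. Inside a stage, consecutive vertices are the points
where two of our lines meet the same hyperplane $\sigma_k=0$. The next
lemma tells us which line gets there first.

\begin{lemma}\label{lem:compare}
Let $T=\{a,b,c\}$ and $T'=\{a,b,c'\}$ be triples in $[n-1]$, let
$k\in[n]$, and let $\tau$ be a time with $\sigma_k^T(\tau)=0$ and
$\sigma_c^{T'}(\tau)>0$. If $q_{ab}(s_c)$ and $\varphi_k(q_{ab})$ are
both positive or both negative, then $\sigma_k^{T'}(\tau)>0$.
\end{lemma}

\begin{proof}
The polynomial $g_{T',\tau}-g_{T,\tau}$ vanishes at $s_a$ and $s_b$, so
it equals $\gamma q_{ab}$ for some $\gamma\in\R$. As
$\sigma_c^T(\tau)=\sigma_k^T(\tau)=0$, we get
$\sigma_c^{T'}(\tau)=\gamma\,q_{ab}(s_c)$ and
$\sigma_k^{T'}(\tau)=\gamma\,\varphi_k(q_{ab})$. These two numbers have
the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
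It remains to compare consecutive vertices of one stage. In both cases
below, the hypotheses of Lemma~\ref{lem:compare} on $\tau$ hold by
Lemma~\ref{lem:families}, so we need only check the signs.

\smallskip\noindent\emph{The initial stage.}
For $2\le j\le n-3$, take
\[
  T=T_j,\quad T'=T_{j+1},\quad \{a,b\}=\{j,j+1\},\quad c=j-1,\quad
  k=n,\quad \tau=t(u_j).
\]
By~\eqref{eq:zigzag} we have $q_{ab}(s_c)<0$, while
$q_{ab}(s_{n-3})\ge0$ and $q_{ab}(s_{n-1})>0$. Hence
$\varphi_n(q_{ab})<0$ by~\eqref{eq:L}, and Lemma~\ref{lem:compare} gives
$\sigma_n^{T'}(\tau)>0$. Since $\sigma_n^{T'}$ is increasing, its zero
comes before $\tau$. That is, $t(u_{j+1})<t(u_j)$.

\smallskip\noindent\emph{Stage $j$.}
For $1\le r\le j-3$, take
\[
  T=T_{j,r},\quad T'=T_{j,r+1},\quad \{a,b\}=\{i_{r+1},j\},\quad
  c=i_r,\quad k=j+1,\quad \tau=t(v_{j,r}).
\]
The nodes strictly between $s_a$ and $s_b$ are those with indices
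$i_{r+2},\dots,i_{j-1}$. In particular, $q_{ab}(s_c)>0$. If $j\le n-2$,
then also $\varphi_k(q_{ab})=q_{ab}(s_{j+1})>0$. If $j=n-1$, then
$q_{ab}(s_{n-1})=0$, and $q_{ab}(s_{n-3})<0$ because $n-3=i_{j-1}$; so
$\varphi_k(q_{ab})>0$ by~\eqref{eq:L}. In either case,
Lemma~\ref{lem:compare} gives $\sigma_{j+1}^{T'}(\tau)>0$. Since
$\sigma_{j+1}^{T'}$ is decreasing, its zero comes after $\tau$. That is,
$t(v_{j,r})<t(v_{j,r+1})$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}\label{rem:explicit}
One may take $L=n^7$ and $R=L^{n+1}$, so that $P$ is defined by integers
with $O(n\log n)$ digits. To see this, note that distinct nodes are at
distance between $2$ and $2n$, whence $n^{-2}\le|\lambda_h|\le n^2$
in~\eqref{eq:lagrange}. Let $p=\max(c,k)$. At $t=p\pm\frac12$, the term
of~\eqref{eq:lagrange} containing $L^p$ has absolute value at least
$L^p/(2n^2)$, and the other three together contribute at most
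$3n^3L^{p-1}$. So Lemma~\ref{lem:lines} holds for $L>6n^5$.
Condition~\eqref{eq:L} holds for $L>4n^3$, because the $q_{ab}(s_k)$ are
integers of absolute value at most $4n^2$. Finally, for $0\le t\le n$
and $k<n$ we have $|\sigma_k^T(t)|\le4n^3L^{n-1}$. Hence
$R-\sigma_n^T(t)\le12n^3L^n<L^{n+1}$, which gives~\eqref{eq:R}.
\end{remark}

\end{document}
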